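\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Db}{D^b}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
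\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\PP}{\mathsf P}
\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A derived Littlewood decomposition for finite subgroups of $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Littlewood's decomposition of a partition into a core and a quotient
reflects a derived equivalence between Hilbert schemes attached to a finite
subgroup of $\SL_2$. We extend it to every finite subgroup $G$ of $\GL_2$.
The derived category of each $G$-equivariant Hilbert scheme of the plane has
a semiorthogonal decomposition into products $\CC\otimes\Db(Y^{[n]})$, where
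$Y$ is the minimal resolution of $\C^2/G$ and the `cores' $\CC$ are smooth
categories that do not depend on $n$. In particular, $\Db(Y^{[n]})$ embeds in
the derived category of the Hilbert scheme of $n$ points of the orbifold
$[\C^2/G]$.
\end{abstract}

\maketitle

\section{Introduction}

Littlewood's decomposition \cite{Littlewood} is a bijection between
partitions $\la$ and pairs $(\mu,\boldsymbol{\nu})$, with $\mu$ an $r$-core
and $\boldsymbol{\nu}$ an $r$-tuple of partitions, such that
$\abs{\la}=\abs{\mu}+r\abs{\boldsymbol{\nu}}$. It is the source of the
modular hook-length formulas of Han and Ji \cite{HJ}. Walsh and Warnaar
\cite{WW} obtained a second family of such formulas from a different
decomposition, $\la_i=\mu_i+r\nu_i$, in which $\nu$ is a single partition and
consecutive parts of $\mu$ differ by less than $r$.

The two decompositions have a common geometric form. Let $G\subset\GL_2(\C)$
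be a finite group, $R(G)$ its representation ring and $\delta\in R(G)$ the
regular representation. For $v\in R(G)$ let
\[
\Hilb^v:=\big\{\text{$G$-invariant ideals } I\subset\C[x_1,x_2]:
[\C[x_1,x_2]/I]=v\big\}.
\]
This is a smooth variety. Let $Y$ be the minimal resolution of $\C^2/G$ and
$Y^{[n]}$ its Hilbert scheme of $n$ points. When $G$ is diagonal, monomial
ideals are partitions, and the class $v(\la)$ counts the squares of $\la$
coloured by each character of $G$. Let $\zeta$ be a primitive $r$th root of
unity. Littlewood's decomposition belongs to the group generated by
$\mathrm{diag}(\zeta,\zeta^{-1})$, and that of Walsh and Warnaar to the group
generated by $\mathrm{diag}(\zeta,1)$. In both cases the quotient is a
torus-fixed point of some $Y^{[n]}$, and
\[
v(\la)=v(\mu)+n\delta .
\]

For $G\subset\SL_2$ much more is true. Every nonempty $\Hilb^v$ is a
symplectic resolution of some $\Sym^n(\C^2/G)$, and there is an equivalence
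of bounded derived categories of coherent sheaves \cite{BK,HLS}
\begin{equation}\label{Eq_SL2}
\Db(\Hilb^v)\cong\Db(Y^{[n]}).
\end{equation}
This is the geometry behind the wreath Macdonald polynomials, with which
Albion Ferlinc and Wen \cite{AW} proved the modular $q,t$-Nekrasov--Okounkov
conjecture of \cite{WW} for $r\geq 3$.

Outside $\SL_2$ the varieties $\Hilb^v$ need not be symplectic or even of
even dimension, and \eqref{Eq_SL2} fails. Their Betti numbers are studied in
\cite{BZ,CR,Gao,GLM}. Johnson \cite{Johnson} predicted that their cohomology
should still be a module over the Heisenberg algebra of $Y$, so that cores
and quotients would survive numerically. For derived categories, the results
we know of concern a single point: $\Hilb^{\delta}\cong Y$, and $\Db(Y)$ is a
semiorthogonal component of $\Db([\C^2/G])$. This is the special McKay
correspondence \cite{Ishii02,IU}.

Our main result replaces \eqref{Eq_SL2} for an arbitrary group.

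\begin{theorem}[Derived Littlewood decomposition]\label{Thm_main}
Let $G$ be a finite subgroup of $\GL_2(\C)$. There are finite families
$\Core(\omega)$ of smooth dg categories, indexed by $\omega\in R(G)$ and empty
unless $\omega$ is effective, such that for every $v\in R(G)$ there is a
semiorthogonal decomposition
\begin{equation}\label{Eq_main}
\Db(\Hilb^v)=\big\langle\,\CC\otimes\Db(Y^{[n]}):
n\geq 0,\ \CC\in\Core(v-n\delta)\,\big\rangle
\end{equation}
in a suitable order. If $G$ contains no reflections, then all these
categories $\CC$ are also proper.
\end{theorem}

As in Littlewood's bijection, the point is that the same cores serve for all
$n$. They are constructed explicitly in Section~\ref{Sec_Littlewood}, as
tensor products of quasi-BPS categories of finite-length sheaves on a
three-dimensional orbifold $[\C^3/G]$. The simplest core gives a special
McKay correspondence for any number of points.

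\begin{corollary}\label{Cor_McKay}
For every finite $G\subset\GL_2(\C)$ and every $n$, the category
$\Db(Y^{[n]})$ is a semiorthogonal component of $\Db(\Hilb^{n\delta})$.
\end{corollary}

The proof realises $\Hilb^v$ as a critical locus in a moduli space of quiver
representations, and moves the stability parameter in a direction that
depends on $v$ and makes the category shrink at every wall. This is the
attractor flow of Donaldson--Thomas theory \cite{KS,MP}, and its trajectories
are the broken lines of \cite{GHKK}. The geometric step is to determine where
the flow ends. Using the negativity lemma of birational geometry, we show
that it can only end at Hilbert schemes of resolutions of $\C^2/G$.

The categorical step is a wall-crossing formula. Its ideas come from the
window categories of \cite{BFK19,HL,HLS,SVdB} and from the work of Koseki,
P\u{a}durariu and Toda \cite{KT,PT}, who established embeddings and
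decompositions of this type for Thaddeus pairs and for DT/PT quivers. We know
of no reference in the generality needed here, and give a full proof.

\medskip

Section~\ref{Sec_MF} collects facts on matrix factorisations, and
Section~\ref{Sec_Hilb} introduces the quiver. The end of the flow is
determined in Section~\ref{Sec_Attractor} and the wall-crossing formula is
proved in Section~\ref{Sec_Wall}. These are combined in
Section~\ref{Sec_Littlewood} to prove Theorem~\ref{Thm_main}.
Section~\ref{Sec_Applications} gives applications, and
Section~\ref{Sec_Problems} lists what remains open.

\section{Matrix factorisations}\label{Sec_MF}

All categories are idempotent-complete pretriangulated dg categories over
$\C$, and $\otimes$ is their tensor product. Tensoring a semiorthogonal
decomposition with a category gives another one.

Let $\fX$ be the quotient stack of a smooth quasi-projective variety by a
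reductive group. Let $W$ be a function on $\fX$ of weight one for an auxiliary
action of $\Gm$. We write $\MF(\fX)$ for the category of graded matrix
factorisations of $W$. It has pull-backs and proper push-forwards, with the
usual adjunction and base change \cite{BFK14,Hirano}.

The fibre $\EE_x$ of an object at a point with $W(x)=0$ is a $2$-periodic
complex on which the automorphism group of $x$ acts. By its \emph{weights}
for a one-parameter subgroup we mean the weights on its cohomology. The
points with non-acyclic fibre form the \emph{support} of $\EE$. The support
is closed, lies in the critical locus of $W$, and is empty only if $\EE=0$.
We use three standard results.
\begin{itemize}
\item[(M1)] For an invariant open substack $\mathfrak U$, the category
$\MF(\mathfrak U)$ is the idempotent completion of the quotient of $\MF(\fX)$
by the objects supported off $\mathfrak U$, see \cite{EP,Hirano}.
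\item[(M2)] The external product gives
$\MF(\fX)\otimes\MF(\fX')\cong\MF(\fX\times\fX')$, where the product carries
the function $W+W'$, see \cite[Section 5]{BFK14}.
\item[(M3)] Let $\fX$ be the total space of a vector bundle on a smooth
variety, with $\Gm$ scaling the fibres, and let $W$ be the pairing with a
regular section of the dual bundle. Then $\MF(\fX)$ is the derived category
of the zero locus of that section \cite{Hirano,Isik}.
\end{itemize}
We also need a well-known weight estimate.

\begin{lemma}\label{Lem_BB}
Let $\Gm$ act on a smooth projective variety $Z$ with tangent bundle $T$, and
let $\EE$ be an equivariant $2$-periodic complex of vector bundles. Suppose
that
\[
m\leq w+\wt\det T_z^{>0}\quad\text{and}\quad w+\wt\det T_z^{<0}\leq m'
\]
for every fixed point $z$ and every weight $w$ of $\EE_z$. Then the weights
of $R\Gamma(Z,\EE)$ lie in $[m,m']$. If the first inequality is strict except
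at one isolated fixed point $z$, and $T_z^{>0}=0$, then
$R\Gamma(Z,\EE)\to\EE_z$ is an isomorphism in weight $m$.
\end{lemma}

\begin{proof}
Filter $R\Gamma(Z,\EE)$ by local cohomology along the Bia{\l}ynicki-Birula
strata with normal bundle $T^{>0}$. Up to a shift and a further filtration,
a fixed component contributes the cohomology of
$\EE\otimes\Sym(T^{<0})^*\otimes\Sym T^{>0}\otimes\det T^{>0}$. This gives
the lower bound. It also gives the last claim, since that $z$ lies in the
open stratum. For the upper bound, invert the action.
\end{proof}

\section{Equivariant Hilbert schemes}\label{Sec_Hilb}

Let $V=\C^2$, $\OO=\Sym V^*=\C[x_1,x_2]$ and $\kappa=\Lambda^2V^*$. Adjoin a
variable $x_3$ on which $G$ acts by $\kappa^{-1}$, and put $S=\OO[x_3]$ and
$A=V^*\oplus\kappa^{-1}$. This embeds $G$ in $\SL_3$. We write $(\,,)$ for
the scalar product on $R(G)$, and $u\leq v$ if $v-u$ is effective.

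A \emph{representation} $F$ consists of a finite-dimensional $G$-module $E$,
a vector space $F_\infty$ and equivariant maps
\[
(B_1,B_2,B_3):A\otimes E\to E,\qquad i:F_\infty\to E,\qquad
j:\kappa\otimes E\to F_\infty .
\]
By Schur's lemma these are the representations of a quiver, the McKay quiver
of $A$ with one extra vertex. We call $F$ \emph{framed} if $F_\infty=\C$ and
\emph{unframed} if $F_\infty=0$. Its \emph{class} is $[E]\in R(G)$. Let
\[
W=\operatorname{tr}B_3\big([B_1,B_2]+ij\big),
\]
with $\Gm$ scaling $B_3$. A \emph{module} is a critical point of $W$, that
is, a solution of
\[
[B_1,B_2]+ij=0,\qquad [B_1,B_3]=[B_2,B_3]=0,\qquad B_3i=0,\qquad jB_3=0.
\]
Unframed modules are the same as $G$-equivariant $S$-modules of finite length.

Let $\chi$ be the Euler form of the quiver. For $F$ framed of class $v$ and
$U$ unframed of class $u$, counting arrows gives
\begin{equation}\label{Eq_theta}
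\theta_v(u):=\chi(F,U)-\chi(U,F)
=\big(u,(\kappa^{-1}-1)(1-(1-V^*+\kappa)v)\big).
\end{equation}
In particular $\theta_{v+\delta}=\theta_v$ and
$\theta_{v+u}(u)=\theta_v(u)$. Moreover $\theta_v(u)=0$ whenever
$\kappa u=u$, as is the case for $u=\delta$.

Let $\theta:R(G)\to\mathbb R$ be additive. An unframed $U$ is
\emph{$\theta$-semistable} if $\theta(U)=0$ and $\theta\geq 0$ on its
subobjects. A framed $F$ is $\theta$-semistable if $\theta\geq0$ on its
unframed subobjects and $\theta\leq 0$ on its unframed quotients. Stability
is defined by strict inequalities for nontrivial subobjects and quotients.
These are King's conditions \cite{King}. If $\theta(u)\neq0$ for all
$0<u\leq v$, then the stable framed representations of class $v$ have a
smooth fine moduli space $M_\theta(v)$. We denote the critical locus of $W$
on it by $C_\theta(v)$.

\begin{lemma}\label{Lem_Knorrer}
Suppose that $B_3=0$ at every point of $C_\theta(v)$. Then $C_\theta(v)$ is
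smooth of pure dimension
\[
d(v)=(v,1+\kappa^{-1})-\big(v,(1-V^*+\kappa)v\big),
\]
and $\MF(M_\theta(v))\cong\Db(C_\theta(v))$.
\end{lemma}

Note that $d(v+\delta)=d(v)+2$.

\begin{proof}
The representations that remain stable when $B_3$ is set to zero form an open
set containing $C_\theta(v)$. This set is a vector bundle over the locus
$B_3=0$, and $W$ is the pairing with the section $[B_1,B_2]+ij$ of the dual
bundle. Over a zero of the section, the critical points are the vectors
annihilating the image of its derivative. By hypothesis there are no nonzero
ones, so the section is transverse. Now count dimensions and apply (M1) and
(M3).
\end{proof}

In a framed module, $j$ vanishes on the submodule $F'$ generated by
$F_\infty$ \cite[Chapter 2]{Nakajima}, and so does $B_3$. Hence $F'$ is given
by $\OO/I$ for an invariant ideal $I$. If $\theta$ is positive on all
irreducible representations, then stability means $F=F'$. Therefore
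\begin{equation}\label{Eq_Hilb}
C_\theta(v)=\Hilb^v\quad\text{and}\quad\MF(M_\theta(v))\cong\Db(\Hilb^v)
\qquad(\theta>0).
\end{equation}

To a module $F$ we attach the ADHM complex, in degrees $-1,0,1$,
\[
\PP(F):\quad \kappa\otimes E\otimes\OO\longrightarrow
(V^*\otimes E\oplus F_\infty)\otimes\OO\longrightarrow E\otimes\OO .
\]
Its maps are $(B_2-x_2,\,x_1-B_1,\,j)^{\mathsf t}$ and
$(B_1-x_1,\,B_2-x_2,\,i)$. We let $x_3$ act by $B_3$ on $E$ and by zero on
$F_\infty$. This makes $\PP$ an exact functor to complexes of equivariant
$S$-modules, which we regard as objects of $\Db([\C^3/G])$. For unframed $U$
we have $\PP(U)\cong U[-1]$. For framed $F$, with $F'$ and $I$ as above, the
only cohomology is
\begin{equation}\label{Eq_cohomology}
H^0(\PP(F))=I,\qquad H^1(\PP(F))=F/F'.
\end{equation}

\begin{lemma}\label{Lem_P}
Let $F$ be a module and $U$ an unframed module.
\begin{itemize}
\item[(i)] The groups $\Hom(\PP(F),\PP(U)[k])$ vanish unless $0\leq k\leq3$,
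and their Euler characteristic is $\chi(F,U)-\chi(U,F)$. For $k=0,1,3$ they
are $\Hom(F,U)$, $\Ext^1(F,U)$ and $\Hom(U,F)^*$, naturally in $U$, where
$\Ext^1$ is taken among modules.
\item[(ii)] If $F$ is framed and $\PP(F)$ is isomorphic to a complex
annihilated by $x_3$, then $B_3=0$.
\item[(iii)] A framed module $F$ is determined up to isomorphism by $\PP(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
The cone of $B_3-x_3$ on $\PP(F)\otimes_{\OO}S$ is a free resolution of
$\PP(F)$. So the groups in (i) are the cohomology of
\begin{multline}\label{Eq_complex}
\Hom_G(E,U)\to\Hom_G(A\otimes E\oplus F_\infty,U)\\
\to\Hom_G(\Lambda^2A\otimes E\oplus\kappa^{-1}\otimes F_\infty,U)
\to\Hom_G(E,U).
\end{multline}
The first map is $\phi\mapsto([B,\phi],\phi i)$. The second expresses the
relations for an extension of $F$ by $U$. The third is dual to
$\psi\mapsto([B,\psi],j\psi)$. This proves (i).

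Let $F$ be framed and $U'\subset F$ a nonzero unframed submodule. Let $Q$ be
a complex in degrees at most $1$, with $H^1(Q)$ of finite length. We claim
that if $Q\to\PP(U')$ is surjective on $H^1$, then the composite
$Q\to\PP(F)$ is nonzero. Otherwise the first map would factor through
$\PP(F/U')[-1]$. But $H^0(\PP(F/U'))$ is an ideal of $\OO$, so there are no
nonzero maps from $Q$ to that complex.

Apply the claim to $Q=\kappa^{-1}\otimes\PP(F)$ and $U'=\operatorname{im}B_3$.
The composite is multiplication by $x_3$, and (ii) follows.

Applied to $Q=\PP(U)$, the claim shows that $\PP$ is injective on
$\Hom(U,F)$. By (i) and Serre duality it is bijective there. Hence $\PP$ is
injective on $\Ext^1(U,F)$, because a splitting of the image of an extension
comes from a splitting of the extension. By \eqref{Eq_cohomology}, $\PP(F)$
determines the ideal $I$ and the module $F/F'$. It also determines, up to
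automorphisms of these, the image of the class of $F$ in $\Ext^1(F/F',F')$.
This proves (iii).
\end{proof}

\section{The attractor chamber}\label{Sec_Attractor}

Fix $v\geq0$. Choose $\theta_0$ with $\theta_0(\delta)=0$ such that
\begin{equation}\label{Eq_theta0}
\theta_0(u)\neq0\quad\text{and}\quad\theta_0(u)\,\theta_v(u)\geq0
\qquad\text{for all $0<u\leq v+\delta$ with $u\notin\Z\delta$}.
\end{equation}
Any small general perturbation of $\theta_v$ that vanishes on $\delta$ will
do. A \emph{constellation} is a $\theta_0$-stable unframed module of class
$\delta$.

By \cite{BKR} and \cite[Section 2]{CI}, the moduli space of constellations is
a projective crepant resolution $\tau:\tilde Y\to\C^3/G$. The universal
constellation $\RR$ gives an $S^G$-linear equivalence
\[
\Phi=R\Gamma(\RR\otimes-):\Db(\tilde Y)\to\Db([\C^3/G]),\qquad
\Phi(\OO_y)=\RR_y .
\]
For a complete curve $\Gamma\subset\tilde Y$, the number
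$\theta_0([\Phi(\OO_\Gamma)])$ is the degree on $\Gamma$ of the polarisation
given by geometric invariant theory, and so it is positive. By
\eqref{Eq_theta0}, $\theta_v+\epsilon\theta_0$ has the same constellations as
$\theta_0$ for all $\epsilon>0$. Hence
\begin{equation}\label{Eq_nef}
\theta_v\big([\Phi(\OO_\Gamma)]\big)\geq0 .
\end{equation}

Let $X=\C^2/G\subset\C^3/G$ be the divisor $x_3=0$, and let
$Y_0\subset\tilde Y$ be its strict transform. Then $\RR|_{Y_0}$ is
annihilated by $x_3$. The surface $Y_0$ is smooth, as in \cite{Ishii20}.
Indeed, for $y\in Y_0$ let $e_k=\dim\Ext^k_{\OO}(\RR_y,\RR_y)^G$. The Euler
characteristic gives $1-e_1+e_2=0$. By Serre duality,
$e_1+e_2=\dim\Ext^1_S(\RR_y,\RR_y)^G=3$. So $e_1=2$, and $e_1$ bounds the
dimension of the tangent space of $Y_0$ at $y$. Thus $Y_0$ is obtained from
$Y$ by blowing up points.

The pair $(\C^3,\{x_3=0\})$ is purely log terminal, and so is its quotient
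$(\C^3/G,X)$ \cite[Proposition 5.20]{KM}. Since $\tau$ is crepant, this says
that
\begin{equation}\label{Eq_plt}
\tau^*X=Y_0+\sum a_kD_k\qquad\text{with all $a_k<1$},
\end{equation}
where the $D_k$ are the exceptional divisors.

\begin{proposition}\label{Prop_attractor}
Let $\theta=\theta_0+\epsilon\dim$ with $\epsilon>0$ small. Then $B_3=0$ at
every point of $C_\theta(v)$, and
\[
C_\theta(v)\cong\bigsqcup_{n\geq0}\,\bigsqcup_{F_0}Y_0^{[n]},
\]
where $F_0$ runs over the finite set of $\theta_0$-stable framed modules of
class $v-n\delta$.
\end{proposition}

The proof rests on the following lemma, in which $\hat F:=\Phi^{-1}\PP(F)$.

\begin{lemma}\label{Lem_line}
Let $F$ be a $\theta_0$-stable module. If $F$ is framed with class in
$v+\Z\delta$, then $\hat F$ is a line bundle on $Y_0$. If $F$ is unframed
with class in $\Z\delta$, then $F$ is a constellation.
\end{lemma}

\begin{proof}
Assume that $F$ is not a constellation. By stability there are no nonzero
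maps between $F$ and any $\RR_y$, in either direction. By
Lemma~\ref{Lem_P}(i), $\Hom(\hat F,\OO_y[k])=0$ unless $k=0$ or $1$. So
$\hat F$ is locally a two-term complex of vector bundles in degrees $-1,0$.
It is generically acyclic, and is therefore a sheaf, locally the cokernel of
a square matrix. The determinants define an effective divisor $D$ whose
support is that of $\hat F$.

By \eqref{Eq_cohomology}, $\tau_*D=X$ if $F$ is framed, and $\tau_*D=0$
otherwise. For a complete curve $\Gamma$, Riemann--Roch shows that
$D\cdot\Gamma$ is minus the Euler characteristic of
$R\Hom(\hat F,\OO_\Gamma)$. By Lemma~\ref{Lem_P}(i) this is
$\theta_v([\Phi(\OO_\Gamma)])$ in the framed case and zero in the unframed
case. So $D$ is $\tau$-nef by \eqref{Eq_nef}. The negativity lemma
\cite[Lemma 3.39]{KM} says that an exceptional $\tau$-nef divisor is
anti-effective. Hence $D\leq\tau^*\tau_*D$.

In the unframed case this forces $D=0$ and $F=0$, a contradiction. In the
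framed case $D$ is integral and effective, so \eqref{Eq_plt} forces $D=Y_0$.
Since $Y_0$ is smooth, the determinant vanishes to order one at each of its
points. The matrix then has corank one there, and its cokernel is a line
bundle on $Y_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_attractor}]
By the lemma, $\Phi$ identifies the finite-length sheaves on $\tilde Y$ with
the $\theta_0$-semistable unframed modules with class in $\Z\delta$, at least
for classes up to $v$. A framed module $F$ of class $v$ is $\theta$-stable
exactly when it is $\theta_0$-semistable and has no constellation as a
quotient. Let $U\subset F$ be the largest unframed submodule with
$\theta_0(U)=0$. Then we have a canonical sequence
\begin{equation}\label{Eq_extension}
0\to U\to F\to F_0\to0 ,
\end{equation}
in which $F_0$ is $\theta_0$-stable of class $v-n\delta$ and
$U=\Phi(\mathcal T)$ for a sheaf $\mathcal T$ of length $n$.

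The sequence gives a triangle $\hat F\to\hat F_0\to\mathcal T$. Since
$\Hom(\hat F,\OO_y[-1])=\Hom(F,\RR_y)=0$ for all $y$, the map
$\hat F_0\to\mathcal T$ is surjective. So $\hat F$ is a sheaf on $Y_0$, and
$\PP(F)=\Phi(\hat F)$ is represented by a complex annihilated by $x_3$. By
Lemma~\ref{Lem_P}(ii), $B_3=0$. Lemma~\ref{Lem_Knorrer} now shows that
$C_\theta(v)$ is smooth of pure dimension $d(v)$. The same applies to
$v-n\delta$.

The Picard group of $Y_0$ is countable. By Lemma~\ref{Lem_P}(iii) there are
only countably many $F_0$. They form an open subset of
$C_\theta(v-n\delta)$. Hence they are finite in number, and if one exists
then $d(v-n\delta)=0$, that is, $d(v)=2n$.

Now fix $F_0$. By Lemma~\ref{Lem_P}(i), extensions \eqref{Eq_extension}
correspond to maps $e:\hat F_0\to\mathcal T$, naturally in $\mathcal T$. The
middle term has $\RR_y$ as a quotient if and only if some nonzero map
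$\mathcal T\to\OO_y$ annihilates $e$. So it is $\theta$-stable if and only if
$e$ is surjective. Since $\hat F_0$ is a line bundle on $Y_0$ and $F_0$ has
only scalar automorphisms, the stable extensions are classified by
$Y_0^{[n]}$.

The complex \eqref{Eq_complex} applies equally to flat families $U$. So the
universal subscheme defines an injective morphism
$Y_0^{[n]}\to C_\theta(v)$. Both varieties are smooth of dimension $2n$, so
this is an open immersion by Zariski's main theorem. As $F_0$ varies, the
images partition $C_\theta(v)$.
\end{proof}

\section{A wall-crossing theorem}\label{Sec_Wall}

This section applies to any quiver with a framing vertex and a graded
potential. Let $\theta$ have kernel $\Z u$ with $u>0$. All representations in
this section are $\theta$-semistable, and the framed ones have class in a
fixed coset of $\Z u$. They are objects of King's abelian category. The
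\emph{size} $\abs{F}$ of a representation is the dimension of its class
divided by $\dim u$.

Let $\fM_k$ be the stack of unframed representations of class $ku$, and
$\fX(v)$ the stack of framed representations of class $v$. The stack $\fX(v)$
has two open subvarieties:
\[
M^+(v)=\{\text{no nonzero unframed quotient}\},\qquad
M^-(v)=\{\text{no nonzero unframed subobject}\}.
\]
They are the spaces $M_{\theta'}(v)$ for $\theta'$ near $\theta$ with
$\theta'(u)>0$ and $\theta'(u)<0$ respectively.

Put $c=-\chi(u,u)$. There are rational constants $\alpha,\beta$ such that,
for $F$ framed and $U$ unframed,
\[
-\chi(F,U)=\abs{U}\big(c\abs{F}+\alpha\big),\qquad
-\chi(U,F)=\abs{U}\big(c\abs{F}+\beta\big).
\]
Their difference is the integer $N:=\beta-\alpha=\theta_v(u)$.

Let $K$ be the size of the objects of $\fX(v)$, and put
\[
g(l,K):=\tfrac12\,c\,l(K-l).
\]
The \emph{window} $\WW_{[a,b]}(v)\subset\MF(\fX(v))$ consists of the objects
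with the following property. At every point $F=F_1\oplus F_0$ with $F_1$
unframed of size $l\geq1$, all weights $w$ for the scaling of $F_1$ satisfy
\begin{equation}\label{Eq_window}
la-g(l,K)\leq w\leq lb+g(l,K).
\end{equation}
If the first inequality is required to be strict we write $\WW_{(a,b]}(v)$.
Every object lies in some window. The same conditions on $\fM_k$, with $K=k$
and $a=b=s$, define the \emph{quasi-BPS category}
$\BB_k(s)\subset\MF(\fM_k)$, compare \cite{PT}. It is zero unless $ks\in\Z$.

Fix an irrational number $\xi$. Let $J$ be the set of sequences
$(k_1,s_1),\dots,(k_p,s_p)$, with $p\geq0$, $k_m\geq1$ and $k_ms_m\in\Z$, for
which the numbers $t_m=s_m-c(k_1+\dots+k_{m-1})-ck_m/2$ satisfy
\[
\xi<t_1<\dots<t_p<\xi+\abs{N}.
\]
This set depends only on $c$ and $N$. It has finitely many elements for each
value of $k=k_1+\dots+k_p$, and for $N=0$ it contains only the empty sequence.

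\begin{theorem}\label{Thm_wall}
If $N\leq0$ there is a semiorthogonal decomposition, indexed by $J$,
\[
\MF(M^+(v))=\big\langle\BB_{k_1}(s_1)\otimes\dots\otimes\BB_{k_p}(s_p)
\otimes\MF(M^-(v-ku))\big\rangle .
\]
If $N\geq0$ the same holds with $M^+$ and $M^-$ interchanged and each $s_m$
replaced by $-s_m$.
\end{theorem}

We prove this by narrowing a window one step at a time. For $k\geq1$ let
$\fS_k$ be the stack of pairs $U\subset F$ with $U$ unframed of size $k$. It
has maps
\[
\fZ_k:=\fM_k\times\fX(v-ku)\xleftarrow{\ q\ }\fS_k\xrightarrow{\ p\ }\fX(v),
\]
compatible with $W$. The map $p$ is proper and its image avoids $M^-(v)$.
Given $a$ and $b$, let $\ZZ_k\subset\MF(\fZ_k)$ be defined by imposing the
weight conditions of
\begin{equation}\label{Eq_factors}
\BB_k\big(a-\tfrac12c(K-k)\big)\quad\text{and}\quad
\WW_{(a+ck/2,\,b+ck/2]}(v-ku)
\end{equation}
on the first and second factor respectively.

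\begin{lemma}\label{Lem_peel}
If $b-a\geq\beta$, then $p_*q^*$ is fully faithful on each $\ZZ_k$, and
\[
\WW_{[a,b]}(v)=\big\langle\dots,\,p_*q^*\ZZ_2,\,p_*q^*\ZZ_1,\,
\WW_{(a,b]}(v)\big\rangle .
\]
\end{lemma}

\begin{proof}
Put $w_k=ka-g(k,K)$. For $\EE\in\WW_{[a,b]}(v)$, pull $\EE$ back along the
direct sum map $\fZ_k\to\fX(v)$, and let $\Psi_k(\EE)$ be the summand of
weight $w_k$ for the scaling of the first factor. Let $\WW^k$ consist of the
$\EE$ with $\Psi_l(\EE)=0$ for all $l>k$. Then $\WW^0=\WW_{(a,b]}(v)$, and
$\WW^k=\WW_{[a,b]}(v)$ for large $k$.

Consider a point $(U_1\oplus U_0,\,H_1\oplus H_0)$ of $\fZ_k$, with $H_1$
unframed, $\abs{U_1}=l'$ and $\abs{H_1}=l''$. Let $w'$ and $w''$ be weights
for the scalings of $U_1$ and $H_1$. Expanding \eqref{Eq_factors}, the
conditions defining $\ZZ_k$ say that the scaling of $U_1\oplus U_0$ has
weight $w_k$, and that
\begin{subequations}\label{Eq_Z}
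\begin{align}
w_{l'}&\leq w'\leq w_k-w_{k-l'},\label{Eq_Za}\\
w_{k+l''}-w_k&<w''\leq l''b+g(l'',K)\qquad(l''\geq1).\label{Eq_Zb}
\end{align}
\end{subequations}

\emph{Step 1: $\Psi_k$ maps $\WW^k$ to $\ZZ_k$.}
The scalings of $U_1$, $U_0$ and $H_1$ commute, and their weights add. The
lower bound in \eqref{Eq_window}, applied to $U_1$ and to $U_0$, gives
\eqref{Eq_Za}. Applied to $U_1\oplus U_0\oplus H_1$ it is strict, and gives
the first half of \eqref{Eq_Zb}. The upper bound for $H_1$ gives the second
half.

\emph{Step 2: if $\GG\in\ZZ_k$, then $p_*q^*\GG\in\WW^k$ and the natural map
$\Psi_k(p_*q^*\GG)\to\GG$ is an isomorphism.}
Fix $F=F_1\oplus F_0$ with $F_1$ unframed of size $l$. Let $Z$ be the product
of Grassmannians of subspaces $U\subset F$ of class $ku$. In the corresponding
Grassmann bundle over $\fX(v)$, the stack $\fS_k$ is the zero locus of a
regular section of $\mathcal N=\bigoplus_{\text{arrows}}\Hom(U,F/U)$. By base
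change, the fibre of $p_*q^*\GG$ at $F$ is $R\Gamma$ of a complex on $Z$. The
fibre of that complex at $U$ is acyclic unless $U$ is a subrepresentation,
and is then filtered by the spaces
$\GG_{(U,F/U)}\otimes\Lambda^m\mathcal N_U^*$.

At a fixed point we have $U=U_1\oplus U_0$ and $F/U=H_1\oplus H_0$, with
$l=l'+l''$. The virtual space $T_UZ-\mathcal N_U$ has dimension
$\chi(U_0,H_1)$ in weight $1$ and $\chi(U_1,H_0)$ in weight $-1$. So the two
quantities in Lemma~\ref{Lem_BB} are bounded, using \eqref{Eq_Z}, by
\begin{align*}
w'+w''+\chi(U_0,H_1)&\geq w_{l'}+w_{k+l''}-w_k-c(k-l')l''=w_l,\\
w'+w''-\chi(U_1,H_0)&\leq w_k-w_{k-l'}+l''b+g(l'',K)
+l'\big(c(K-k-l'')+\beta\big)\\
&=l'(a+\beta)+l''b+g(l,K)\leq lb+g(l,K).
\end{align*}
The first inequality is strict unless $l''=0$. Hence $p_*q^*\GG$ satisfies
\eqref{Eq_window}, with a strict lower bound when $l>k$.

When $l=k$, the only fixed point with $l''=0$ is $U=F_1$. There the tangent
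space and $\mathcal N$ have only the weight $-1$. By the last part of
Lemma~\ref{Lem_BB}, the map $\Psi_k(p_*q^*\GG)\to\GG$ is an isomorphism on
every fibre.

\emph{Step 3: adjunction.}
Let $\EE\in\WW^k$ and $\GG\in\ZZ_k$. Then
$R\Hom(\EE,p_*q^*\GG)=R\Gamma(\fS_k,p^*\EE^\vee\otimes q^*\GG)$. The stack
$\fS_k$ is the quotient, by a parabolic subgroup, of a vector bundle over the
space of split representations. The fibres of this bundle and the unipotent
radical both have weight $1$ for the scaling of $U$. The restriction of
$p^*\EE^\vee\otimes q^*\GG$ to $\fZ_k$ has weights at most $0$. So
nonconstant functions on the fibres and higher cohomology of the radical
contribute no invariants, and
\[
R\Hom(\EE,p_*q^*\GG)=R\Hom(\Psi_k(\EE),\GG).
\]
Thus $p_*q^*$ is right adjoint to $\Psi_k:\WW^k\to\ZZ_k$, and the counit is
invertible by Step 2. The kernel of $\Psi_k$ is $\WW^{k-1}$. Hence $p_*q^*$
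is fully faithful and $\WW^k=\langle p_*q^*\ZZ_k,\WW^{k-1}\rangle$.
\end{proof}

Duality $\EE\mapsto\EE^\vee$ changes the sign of $W$ and of all weights, and
preserves supports. So the upper end of a window can be moved in the same
way. Weights are integers, so a window changes only at a discrete set of
values of $a$ and $b$. Hence for $a'\leq a$, $b\leq b'$ and $b-a\geq\beta$,
\begin{equation}\label{Eq_three}
\WW_{[a',b']}(v)=\big\langle\mathcal A_1,\WW_{[a,b]}(v),\mathcal A_2\big\rangle,
\end{equation}
where $\mathcal A_1$ and $\mathcal A_2$ are supported off $M^-(v)$. If $a'<a$
the same holds for $\WW_{(a,b]}(v)$.

\begin{lemma}\label{Lem_tensor}
For $b-a\geq\beta$, the category $\ZZ_k$ is the tensor product of the two
categories \eqref{Eq_factors}.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{Lem_peel} is unchanged if every stack is multiplied
by an auxiliary one. It also applies to $\fM_k$ in place of $\fX(v)$, with
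$\beta=0$. So \eqref{Eq_three} provides a projection functor for each factor
of $\fZ_k$, defined on any sufficiently large window. These functors are
built from pull-backs, proper push-forwards and weight summands, so they
commute with external products.

By (M2), an object of $\ZZ_k$ lies in the thick subcategory generated by
finitely many external products. The two projections fix the object, and send
the generators to external products of objects of \eqref{Eq_factors}.
\end{proof}

\begin{lemma}\label{Lem_window}
For irrational $a$, restriction gives equivalences
\[
\WW_{[a,a+\beta]}(v)\cong\MF(M^-(v))\quad\text{and}\quad
\WW_{[a,a+\alpha]}(v)\cong\MF(M^+(v)).
\]
\end{lemma}

\begin{proof}
Passing to the opposite quiver exchanges $\alpha$ with $\beta$ and $M^+$ with
$M^-$, and negates weights. So it is enough to prove the first equivalence.
By \eqref{Eq_three} and (M1), we need only show that no nonzero
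$\EE\in\WW_{[a,a+\beta]}(v)$ is supported off $M^-(v)$.

Suppose that such an $\EE$ exists. Choose $F$ in its support whose largest
unframed subobject $U$ has minimal size $k\geq1$. Put $H=F/U$. Then
$\Hom(U,H)=0$, so the space $\Ext^1(U,H)$ of quiver extensions has dimension
\[
e=-\chi(U,H)=k\beta+2g(k,K).
\]
It parametrises a family on which $W=0$. The origin $U\oplus H$ lies in the
support of $\EE$, which is closed. At any other point the largest unframed
subobject embeds properly in $U$, so that point is not in the support.

Thus $\EE$ restricts to a nonzero equivariant complex on $\mathbb A^e$ with
finite-length cohomology. Its fibre at the origin is computed by a Koszul
complex, in which the two extreme weights cannot cancel. They differ by at
least $e$. But \eqref{Eq_window} confines them to an interval of length $e$
with irrational endpoints, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_wall}]
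By passing to the opposite quiver we may assume that $N\leq0$. Put
$a_0=\xi+cK/2$ and $b=a_0+\alpha$, so that
$\MF(M^+(v))\cong\WW_{[a_0,b]}(v)$. Raise the lower end of the window from
$a_0$ to $a_0+\abs{N}=b-\beta$.

By Lemmas~\ref{Lem_peel} and~\ref{Lem_tensor}, on passing $a=t_1+cK/2$ the
components
\[
\BB_{k_1}(t_1+ck_1/2)\otimes\WW_{(a+ck_1/2,\,b+ck_1/2]}(v-k_1u)
\]
split off. Continue raising the lower end, both in what remains and in the
second factor of each of these components. The process stops because the size
decreases. It produces one component for each sequence in $J$. The last
factor of that component is a window of length $\beta$ with irrational
endpoints, which is $\MF(M^-(v-ku))$ by Lemma~\ref{Lem_window}.
\end{proof}

\section{An analogue of Littlewood's decomposition}\label{Sec_Littlewood}

We return to the quiver of Section~\ref{Sec_Hilb}. Call a pair $(v,\theta)$
\emph{admissible} if $\theta$ is injective on $\ker\theta_v\subset R(G)$. For
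such a pair put
\[
\DD(v,\theta):=\MF\big(M_{\theta+\epsilon\theta_v}(v)\big),\qquad
0<\epsilon\ll1 .
\]
This is zero if $v$ is not effective.

Every point $\theta'$ of the ray $\theta+\mathbb R_{>0}\theta_v$ is injective
on $\ker\theta_v$. So its kernel has rank at most one. If this kernel is
$\Z u$, then $N=\theta_v(u)\neq0$. Since $\theta_{v-ku}(u)=N$, the pair
$(v-ku,\theta')$ is again admissible.

We define a \emph{flow line} $L$ from $(v,\theta)$ recursively, together with
a class $\sigma_L$ and a category $\CC_L$. The trivial flow line has
$\sigma_L=0$ and $\CC_L=\Db(\mathrm{pt})$. Any other flow line consists of
\begin{itemize}
\item[(i)] a point $\theta'$ of the ray whose kernel is $\Z u$ with $u>0$;
\item[(ii)] a nonempty sequence $(k_m,s_m)$ in the set $J$ of this wall, with
$k=\sum k_m$;
\item[(iii)] a flow line $L'$ from $(v-ku,\theta')$.
\end{itemize}
For it we put
\begin{equation}\label{Eq_CL}
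\sigma_L=ku+\sigma_{L'},\qquad
\CC_L=\BB_{k_1}(\pm s_1)\otimes\dots\otimes\BB_{k_p}(\pm s_p)\otimes\CC_{L'},
\end{equation}
where $\pm$ is the sign of $-N$. Only finitely many flow lines have a given
class $\sigma_L$. Since $\theta_{v+\delta}=\theta_v$, \emph{all of these data
depend only on $\theta$ and the coset $v+\Z\delta$}.

Now consider the convex cone of parameters $\theta'$ such that
$\theta'(u)\theta_v(u)>0$ whenever $0<u\leq v$ and $\theta_v(u)\neq0$. Every
wall $\theta'(u)=0$ that meets this cone has $N=0$. By
Theorem~\ref{Thm_wall}, the category $\MF(M_{\theta'}(v))$ is the same for
all general $\theta'$ in the cone. Call it $\DD_\infty(v)$.

\begin{proposition}\label{Prop_flow}
For every admissible pair $(v,\theta)$,
\[
\DD(v,\theta)=\big\langle\CC_L\otimes\DD_\infty(v-\sigma_L)\big\rangle,
\]
where $L$ runs over the flow lines from $(v,\theta)$ with $\sigma_L\leq v$.
\end{proposition}

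\begin{proof}
We use induction on $\dim v$. The ray meets finitely many walls with
$0<u\leq v$, and beyond the last of them it lies in the cone just described.
At each wall $\theta'$ it passes to the side on which the value at $u$ has
the sign of $N$. So Theorem~\ref{Thm_wall} decomposes the category before the
wall in terms of the categories $\DD(v-ku,\theta')$. The empty sequence
contributes $\DD(v,\theta')$, with which we continue along the ray. The other
components are covered by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Fix $\theta$ injective on $R(G)$ and positive on the irreducible
representations. Then $(v,\theta)$ is admissible for all $v$, and
$\DD(v,\theta)\cong\Db(\Hilb^v)$ by \eqref{Eq_Hilb}.

Also fix a parameter $\eta$ with kernel $\Z\delta$. For any $v'\geq0$ and
small $\epsilon>0$, the parameter $\theta_0=\theta_{v'}+\epsilon\eta$
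satisfies \eqref{Eq_theta0}. The surface $Y_0$, and the set of
$\theta_0$-stable framed modules of a given class in $v'+\Z\delta$, are
independent of $\epsilon$ once it is small. They depend on $v'$ only through
its coset. Proposition~\ref{Prop_attractor} and Lemma~\ref{Lem_Knorrer} give
\begin{equation}\label{Eq_Dinfty}
\DD_\infty(v')\cong\bigoplus_{m\geq0}\,\bigoplus_{F_0}\Db(Y_0^{[m]}),
\end{equation}
with $F_0$ stable of class $v'-m\delta$.

Let $Y_0$ be obtained from $Y$ by $b$ blow-ups. Then $\Db(Y_0)$ decomposes
into $\Db(Y)$ and $b$ exceptional objects. For a smooth quasi-projective
surface $\Sigma$ we have $\Db(\Sigma^{[m]})\cong\Sym^m\Db(\Sigma)$
\cite{BKR,Haiman}. Koseki \cite{Koseki} proved that
$\Sym^m\langle\mathcal A,\mathcal A'\rangle$ decomposes into the categories
$\Sym^h\mathcal A\otimes\Sym^{m-h}\mathcal A'$. Hence
\begin{equation}\label{Eq_blowup}
\Db(Y_0^{[m]})=\big\langle\Db(Y^{[m-\abs{\boldsymbol{\pi}}]})\big\rangle ,
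\end{equation}
where $\boldsymbol{\pi}$ runs over the $b$-tuples of partitions of total size
at most $m$.

Define $\Core(\omega)$ to be the family of categories $\CC_L$ indexed by the
following triples $(L,F_0,\boldsymbol{\pi})$. Here $L$ is a flow line from
$(\omega,\theta)$, $\boldsymbol{\pi}$ is a $b$-tuple of partitions, and $F_0$
is a $\theta_0$-stable framed module of class
$\omega-\sigma_L-\abs{\boldsymbol{\pi}}\delta$. The parameter $\theta_0$ and
the number $b$ are those of the coset of $\omega-\sigma_L$. This family is
finite, and it is empty unless $\omega\geq0$. Substituting \eqref{Eq_Dinfty}
and \eqref{Eq_blowup} into Proposition~\ref{Prop_flow} gives \eqref{Eq_main}.

Taking $v=\omega$ and $n=0$ shows that each member of $\Core(\omega)$ is a
semiorthogonal component of $\Db(\Hilb^\omega)$. It is therefore smooth
\cite{LS}.

Finally, assume that $G$ has no reflections. Then the stabiliser of every
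nonzero point of $\C^3$ lies in $\SL_2$. So the class of a module supported
away from the origin is invariant under $\kappa$, and $\theta_v$ vanishes on
it. The walls in \eqref{Eq_CL} have $N\neq0$, and direct summands of
semistable modules are semistable. Hence all modules in the stacks $\fM_k$
that occur are supported at the origin.

The good moduli space of $\fM_k$ is projective over an affine variety, and we
have shown that the critical locus lies over a single point of that variety.
The total morphism space between two objects of $\MF(\fM_k)$ is a finitely
generated module supported at this point. It is therefore finite-dimensional,
and every $\CC_L$ is proper.
\end{proof}

\section{Applications}\label{Sec_Applications}

We begin with the special McKay correspondence.

\begin{proof}[Proof of Corollary~\ref{Cor_McKay}]
The framed module with $E=0$ is stable for every parameter. Together with the
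trivial flow line and empty partitions, it shows that $\Core(0)$ contains
$\Db(\mathrm{pt})$. Now take $v=n\delta$ in \eqref{Eq_main}.
\end{proof}

For abelian $G$, both $\Hilb^{n\delta}$ and $Y^{[n]}$ are resolutions of
$\Sym^n(\C^2/G)$ \cite{BZ}, and the second has relatively nef canonical
class. The corollary is then the embedding predicted by Kawamata's
DK-hypothesis \cite{Kawamata}. In general it is not an equivalence. For
$\Z/3\Z$ acting by scalars, the computations of \cite{GLM} give $2,8,19$ for
the Euler characteristics of $\Hilb^{n\delta}$ with $n=1,2,3$. Those of
$Y^{[n]}$ are $2,5,10$.

For $G\subset\SL_2$ the character $\kappa$ is trivial, so $\theta_v=0$ by
\eqref{Eq_theta} and every flow line is trivial. Moreover $Y_0=Y$, by
\eqref{Eq_plt} and adjunction. Since $\Hilb^v$ is connected in this case, we
recover \eqref{Eq_SL2}.

The theorem also applies to the quasihomogeneous Hilbert schemes discussed in
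\cite[Section 8]{WW}. These are the fixed loci in $(\C^2)^{[n]}$ of a torus
$\{(t^a,t^b)\}$, with $a$ and $b$ positive and coprime. For a large prime
$p>n$, the subgroup $G$ of order $p$ has the same fixed locus and contains no
reflections. As $\dim v=n<p$, only $Y^{[0]}$ occurs in \eqref{Eq_main}. So
the derived category of a quasihomogeneous Hilbert scheme decomposes into the
smooth and proper categories \eqref{Eq_CL}.

Every additive invariant, such as algebraic $K$-theory with integer
coefficients, turns \eqref{Eq_main} into a direct sum. To return to
partitions, let $G$ be diagonal without reflections, and take periodic cyclic
homology. This is multiplicative when one factor is smooth and proper, and
for a smooth variety it is the cohomology. Hence
\[
\sum_{\la}x^{v(\la)}=\Big(\sum_{\omega}c_\omega\,x^{\omega}\Big)
\prod_{k\geq1}\frac{1}{(1-x^{k\delta})^{e(Y)}},
\]
where $e(Y)$ is the Euler characteristic of $Y$ and $c_\omega$ is the total
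dimension of the periodic cyclic homology of $\Core(\omega)$. This is the
numerical shadow of Theorem~\ref{Thm_main}, in the form anticipated by
Johnson.

\section{Conjectures and open problems}\label{Sec_Problems}

For $G\subset\SL_2$ the cores are points. We have not shown that in general
they can be broken up into points.

\begin{conjecture}
If $G$ contains no reflections, then every category in $\Core(\omega)$ has a
full exceptional collection.
\end{conjecture}

By Theorem~\ref{Thm_main}, this would decompose each $\Db(\Hilb^v)$ into
copies of the categories $\Db(Y^{[n]})$ alone. It would also give full
exceptional collections on all quasihomogeneous Hilbert schemes. The
conjecture is unlikely to be easy. Already for $\Z/3\Z$ acting by scalars,
derived categories of moduli spaces for the Kronecker quiver with three
arrows are among the categories $\BB_1(s)$.

Our argument does not produce a map on partitions.

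\begin{problem}
For diagonal $G$, find an explicit bijection between partitions and pairs
consisting of a core and an $e(Y)$-tuple of partitions, compatible with
$v(\la)$. It should contain the decompositions of Littlewood and of Walsh and
Warnaar as special cases.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AW} S. Albion Ferlinc and J. J. Wen,
\emph{Ext operators for wreath Macdonald polynomials}, arXiv:2508.10772.

\bibitem{BFK14} M. Ballard, D. Favero and L. Katzarkov,
\emph{A category of kernels for equivariant factorizations and its
implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem{BFK19} M. Ballard, D. Favero and L. Katzarkov,
\emph{Variation of geometric invariant theory quotients and derived
categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem{BZ} D. Bejleri and G. Zaimi,
\emph{The topology of equivariant Hilbert schemes}, arXiv:1512.05774.

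\bibitem{BK} R. Bezrukavnikov and D. Kaledin,
\emph{McKay equivalence for symplectic resolutions of quotient singularities},
Tr. Mat. Inst. Steklova \textbf{246} (2004).

\bibitem{BKR} T. Bridgeland, A. King and M. Reid,
\emph{The McKay correspondence as an equivalence of derived categories},
J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{CR} D. Castro and D. Ross,
\emph{Topology of $\Z_3$-equivariant Hilbert schemes},
Electron. J. Combin. \textbf{26} (2019).

\bibitem{CI} A. Craw and A. Ishii,
\emph{Flops of $G$-Hilb and equivalences of derived categories by variation
of GIT quotient}, Duke Math. J. \textbf{124} (2004).

\bibitem{EP} A. I. Efimov and L. Positselski,
\emph{Coherent analogues of matrix factorizations and relative singularity
categories}, Algebra Number Theory \textbf{9} (2015).

\bibitem{Gao} S. Gao,
\emph{Total cohomology of Hilbert schemes of orbisurfaces I: Reduction to
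stacky loci}, arXiv:2610.15688.

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich,
\emph{Canonical bases for cluster algebras},
J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{GLM} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez,
\emph{On generating series of classes of equivariant Hilbert schemes of fat
points}, arXiv:0905.1779.

\bibitem{Haiman} M. Haiman,
\emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{HL} D. Halpern-Leistner,
\emph{The derived category of a GIT quotient},
J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{HLS} D. Halpern-Leistner and S. V. Sam,
\emph{Combinatorial constructions of derived equivalences},
J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{HJ} G.-N. Han and K. Q. Ji,
\emph{Combining hook length formulas and BG-ranks for partitions via the
Littlewood decomposition}, Trans. Amer. Math. Soc. \textbf{363} (2011).

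\bibitem{Hirano} Y. Hirano,
\emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged
Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017).

\bibitem{Ishii02} A. Ishii,
\emph{On the McKay correspondence for a finite small subgroup of $\GL(2,\C)$},
J. Reine Angew. Math. \textbf{549} (2002).

\bibitem{Ishii20} A. Ishii,
\emph{$G$-constellations and the maximal resolution of a quotient surface
singularity}, Hiroshima Math. J. \textbf{50} (2020).

\bibitem{IU} A. Ishii and K. Ueda,
\emph{The special McKay correspondence and exceptional collections},
Tohoku Math. J. \textbf{67} (2015).

\bibitem{Isik} M. U. Isik,
\emph{Equivalence of the derived category of a variety with a singularity
category}, Int. Math. Res. Not. (2013).

\bibitem{Johnson} P. Johnson, unpublished lectures on the topology and
combinatorics of Hilbert schemes of points on orbifolds.

\bibitem{Kawamata} Y. Kawamata,
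\emph{$D$-equivalence and $K$-equivalence},
J. Differential Geom. \textbf{61} (2002).

\bibitem{King} A. D. King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. \textbf{45} (1994).

\bibitem{KM} J. Koll\'ar and S. Mori,
\emph{Birational Geometry of Algebraic Varieties},
Cambridge University Press, 1998.

\bibitem{KS} M. Kontsevich and Y. Soibelman,
\emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable
systems and mirror symmetry}, in Homological Mirror Symmetry and Tropical
Geometry, Springer, 2014.

\bibitem{Koseki} N. Koseki,
\emph{Symmetric products of dg categories and semi-orthogonal
decompositions}, preprint, 2022.

\bibitem{KT} N. Koseki and Y. Toda,
\emph{Derived categories of Thaddeus pair moduli spaces via d-critical flips},
Adv. Math. \textbf{391} (2021).

\bibitem{Littlewood} D. E. Littlewood,
\emph{Modular representations of symmetric groups},
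Proc. Roy. Soc. London Ser. A \textbf{209} (1951).

\bibitem{LS} V. A. Lunts and O. M. Schn\"urer,
\emph{Smoothness of equivariant derived categories},
Proc. London Math. Soc. \textbf{108} (2014).

\bibitem{MP} S. Mozgovoy and B. Pioline,
\emph{Attractor invariants, brane tilings and crystals}, arXiv:2012.14358.

\bibitem{Nakajima} H. Nakajima,
\emph{Lectures on Hilbert Schemes of Points on Surfaces},
Amer. Math. Soc., 1999.

\bibitem{PT} T. P\u{a}durariu and Y. Toda,
\emph{The categorical DT/PT correspondence and quasi-BPS categories for local
curves}, preprint, 2022.

\bibitem{SVdB} \v{S}. \v{S}penko and M. Van den Bergh,
\emph{Semi-orthogonal decompositions of GIT quotient stacks},
Selecta Math. \textbf{27} (2021).

\bibitem{WW} A. Walsh and S. O. Warnaar,
\emph{Modular Nekrasov--Okounkov formulas}, arXiv:1902.03386.

\end{thebibliography}

\end{document}
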